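\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SLE}{\mathrm{SLE}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Does the convex hull of an SLE curve have corners?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $\kappa>0$, the convex hull of a chordal $\SLE_\kappa$ curve stopped at a fixed time has a continuously differentiable boundary in the open half-plane. Its normal admits the modulus of continuity $\log\log(1/r)/\log(1/r)$. The curve touches the boundary in a set of dimension zero, so the normal is not H\"older continuous. For $\kappa\le4$ the results hold simultaneously for all sub-arcs, away from their endpoints, and show that the critical angle for cone points is $\pi$. This extends to SLE the classical theorems on the convex hull of planar Brownian motion. The proof resamples the curve near an extreme point and requires no knowledge of cone exponents.
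\end{abstract}

\maketitle

\section{Introduction and main results}

The convex hull of a planar Brownian path has no corners. This was stated by L\'evy~\cite{Levy} and proved in~\cite{EB,CHM}. Yet its extreme points form a set of dimension zero~\cite{Evans}, so its boundary turns continuously while being straight almost everywhere. The Schramm--Loewner evolutions $\SLE_\kappa$, $\kappa>0$, form the other basic family of conformally invariant random curves (see~\cite{Lawler} for background). They range from nearly straight to space-filling, and one might expect the shape of their convex hulls to depend on $\kappa$. We show that both features of the Brownian hull are present for all $\kappa$.

Let $\eta$ be a chordal $\SLE_\kappa$ from $0$ to $\infty$ in the upper half-plane $\HH$, parametrised by capacity. It is a continuous curve~\cite{RS,LSW04}. Write $\K_t$ for the convex hull of $\eta[0,t]$ and, for small $r>0$, set
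\[
\omega(r):=\frac{\log\log(1/r)}{\log(1/r)}.
\]

\begin{thm}\label{thm:smooth}
For every $\kappa>0$ there is a constant $C_\kappa<\infty$ such that the following hold.
\begin{itemize}
\item[(a)] Almost surely, for all $t>0$, the boundary $\partial\K_t$ is continuously differentiable in $\HH\setminus\{\eta(t)\}$. On each compact subset of $\HH\setminus\{\eta(t)\}$, its outer unit normal satisfies
\[
|n(x)-n(y)|\le C_\kappa\,\omega(|x-y|)\qquad\text{whenever $|x-y|>0$ is small enough.}
\]
\item[(b)] For each fixed $t>0$, the tip $\eta(t)$ is a.s.\ in the interior of $\K_t$. Hence $\partial\K_t\cap\HH$ is continuously differentiable. If $\kappa\le4$, the same is true of the whole closed curve $\partial\K_t$.
\end{itemize}
\end{thm}

The next result shows that the smoothness cannot be improved on the H\"older scale.

\begin{thm}\label{thm:dimension}
Let $\kappa>0$. Almost surely, for all $t>0$, the set $\eta[0,t]\cap\partial\K_t$ meets every compact subset of $\HH\setminus\{\eta(t)\}$ in a set of Minkowski dimension zero. In particular, the extreme points of $\K_t$ have Hausdorff dimension zero. On any compact arc of $\partial\K_t$ in $\HH\setminus\{\eta(t)\}$ that is not a segment, the normal is not H\"older continuous of any order.
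\end{thm}

\subsection{Can a sub-arc have a corner?}
Both theorems follow from a local statement. A \emph{contact pair} of a bounded set $A\subset\C$ is a pair $(p,n)$ with $p\in A$, $|n|=1$ and $\langle z-p,n\rangle\le0$ for all $z\in A$. We then call $p$ a \emph{contact point}. We say that $A$ is \emph{regular at} $q\in\C$ if $q$ has a neighbourhood $U$ with the following two properties.
\begin{itemize}
\item[(R1)] For all small enough $r>0$, any two contact pairs $(p,n)$, $(p',n')$ with $p,p'\in U$ and $|p-p'|\le r$ satisfy $|n-n'|\le C\omega(r)$.
\item[(R2)] The set of contact points in $U$ has upper Minkowski dimension zero.
\end{itemize}
Throughout, the constant $C$ in (R1) depends only on $\kappa$.

\begin{thm}\label{thm:local}
Let $\kappa\le4$ and let $\eta$ be a chordal $\SLE_\kappa$ in any simply connected domain $D\subsetneq\C$. Almost surely, for all $0<s<u<t$, the arc $\eta[s,t]$ is regular at $\eta(u)$. In particular, $\eta[s,t]$ is not contained in any cone with vertex $\eta(u)$ and opening angle less than $\pi$.
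\end{thm}

The last assertion is (R1) with $p=p'=\eta(u)$. The angle $\pi$ is attained at every local maximum of a coordinate of $\eta$, so it is the critical angle for every $\kappa\le4$.

For Brownian motion, results of this kind rest on two facts: the pieces of path before and after a given time are independent, and the probability of staying in a cone is explicit. For general $\kappa$ we have neither. Instead, we compare the law of the curve with itself. Suppose that $p$ is the highest point of the curve, and resample an arc lying at distance about $r$ from $p$. With probability at least $c\theta$, the new arc stays below $p$ and comes within angle $\theta$ of the horizontal line through $p$ (Lemma~\ref{lem:one-step}). If the hull turns by a large multiple of $\theta$ near $p$, this event must fail on many scales, which is unlikely. The linear dependence on $\theta$ produces the modulus $\omega$, and it comes from scale invariance alone.

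\subsection{Related literature}
Cranston, Hsu and March~\cite{CHM} also show that the tangent of the Brownian hull admits no modulus of continuity $m$ with $xm(x)$ convex and $\int_0^1m(x)\,dx/x<\infty$. Burdzy and San Mart\'in~\cite{BSM} study the hull near its lowest point, where the function $\omega$ appears in an upper envelope for the boundary. Evans~\cite{Evans} computes the dimension of the set of Brownian cone points. Alexander and Eldan~\cite{AE} prove that the Brownian hull is smooth in every dimension.

For $\kappa\in\{8/3,6\}$, the outer boundary of SLE is related to the Brownian frontier by conformal restriction~\cite{LSW03}, which makes the Brownian theorems the closest precedent for ours. For other values of $\kappa$ we know of no earlier result on corners or extreme points of the convex hull.

Two ideas in our proof have well-known antecedents. Modifying a path in many separate places to show that a pattern must occur is classical for lattice paths, as in Kesten's pattern theorem~\cite{Kesten}. The union bound over scales in Proposition~\ref{prop:flat} is of the kind used by Aizenman and Burchard~\cite{AB} to show that straight runs are sparse.

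\subsection{Organisation of the paper}
Section~\ref{sec:tools} lists the known results that we use and proves two preliminary lemmas. Section~\ref{sec:extreme} describes the curve near an extreme point and contains the main estimate. Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:remarks} records what remains open. Appendix~\ref{sec:convex} contains two deterministic lemmas.

\section{SLE in strip coordinates}\label{sec:tools}

We use the conformal invariance and the domain Markov property of SLE freely, as well as the Koebe and Beurling estimates. For $\kappa\le4$, a chordal $\SLE_\kappa$ in $(D,a,b)$ is a simple curve $\eta:(0,\infty)\to D$ tending to the prime ends $a$ and $b$~\cite{RS}. We also write $\eta$ for its trace. We need the following further facts.

\smallskip\noindent\textbf{(T1) Resampling.}
Let $\kappa\le4$, let $\sigma$ be a finite stopping time, and let $F\subset D$ be a compact set determined by $\eta(0,\sigma]$. Let $\tau$ be the last time at which $\eta$ is in $F$. On $\{\tau>\sigma\}$, given $\Gamma=\eta(0,\sigma]\cup\eta[\tau,\infty)$, the arc $\eta(\sigma,\tau)$ is an $\SLE_\kappa$ in $D\setminus\Gamma$ from $\eta(\sigma)$ to $\eta(\tau)$. Indeed, the time reversal of $\SLE_\kappa$ is an $\SLE_\kappa$~\cite{Zhan08}, and $\tau$ corresponds to a first hitting time for the reversal.

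\smallskip\noindent\textbf{(T2) Support} \cite[Lem.~2.3]{MW}\textbf{.}
Let $\kappa>0$ and $\epsilon>0$, and fix a simple path that starts at $0$ and otherwise lies in $\HH$. With positive probability, $\SLE_\kappa$ in $\HH$ comes within distance $\epsilon$ of the end of the path before leaving the $\epsilon$-neighbourhood of the path.

\smallskip\noindent\textbf{(T3) Escape estimates} \cite{FL}\textbf{.}
Let $\kappa\le4$ and $0<\rho<R$.
\begin{itemize}
\item[(a)] Given an $\SLE_\kappa$ in $\HH$ up to its exit from $B(0,R)$, the probability that it later visits $B(0,\rho)$ is at most $C\rho/R$.
\item[(b)] Suppose that $a$ and $b$ are joined in $D$ by a simple path contained in $\overline B(p,\rho)$. Then $\SLE_\kappa$ in $(D,a,b)$ leaves $B(p,R)$ with probability at most $C(\rho/R)^{1/2}$.
\end{itemize}
Part (a) follows from~\cite[Thm~1.1]{FL}. Part (b) follows from~\cite[Prop.~3.2 and Lem.~3.3]{FL} and the Beurling estimate, exactly as in the proof of~\cite[Prop.~3.5]{FL}.

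\smallskip\noindent\textbf{(T4) Duality} \cite[Prop.~1.1 and Thm~1.1]{Zhan10}\textbf{.}
Let $\kappa>4$ and $x\in\R\setminus\{0\}$. Let $H_t$ be the unbounded component of $\HH\setminus\eta[0,t]$, and let $T_x$ be the time at which $x$ is swallowed. Then $\partial H_{T_x}\cap\HH$ is a crosscut of $\HH$. Its law is a mixture of laws of $\SLE_{16/\kappa}(\underline\rho)$ traces with finitely many boundary force points.

\smallskip
\emph{Until Section~\ref{subsec:final} we assume that $\kappa\le4$.} Constants may depend on $\kappa$ unless they are called absolute.

A \emph{strip map} for $(D,a,b)$ is a conformal map $\Phi=u+iv$ from $D$ onto $\R\times(0,\pi)$ that sends $a$ to $-\infty$ and $b$ to $+\infty$. The function $v/\pi$ is the harmonic measure of the upper side. We also use $u$ and $v$ for the coordinates on the strip. The image $\zeta$ of the SLE under $\Phi$ is the logarithm of an SLE in $\HH$. Its law, up to parametrisation, is therefore invariant under horizontal translations and under the reflection $v\mapsto\pi-v$.

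\begin{lem}\label{lem:strip}
Let $h,h_0\in(0,1)$ and $M>0$.
\begin{itemize}
\item[(a)] The following event $\mathcal T$ has positive probability: all points of $\zeta$ with $u\in[0,M+1]$ have $v>\pi-h$; all points of $\zeta$ with $u\in[0,2M+3]$ have $v>h_0/2$; and some point of $\zeta$ with $u\in(M+2,M+3)$ has $v<h_0$.
\item[(b)] Let $A_m$ be the event that, before it first reaches $\{u=-m\}$, the curve $\zeta$ traces an arc in $\{-m-1<u<-m\}$ joining $\{v<h\}$ to $\{v>\pi-h\}$. Almost surely, $A_m$ occurs for infinitely many positive integers $m$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply (T2) to a path that has the three stated properties and ends far to the right. Then use (T3)(a) to exclude a return. For (b), translation invariance and (T2) give $\PP(A_m)=\PP(A_0)>0$, so $\limsup_mA_m$ has positive probability. This event belongs to the germ $\sigma$-field of the driving Brownian motion, and hence has probability one.
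\end{proof}

We will use the following configuration twice.
\begin{itemize}
\item[(S)] We have $\overline B(0,R)\subset D$. The initial segment $\Gamma_0=\eta(0,t]$ ends at $-id$, where $0\le d<R$. Apart from its tip, $\Gamma_0$ lies in $\{\Im z<0\}$ and avoids the vertical half-line above the tip.
\end{itemize}
Put $D_0=D\setminus\Gamma_0$. Let $\ell$ be the crosscut of $D_0$ that runs vertically upwards from the tip until it first meets $\partial D\cup\{\infty\}$. For $d<\rho<R$, let $\alpha_\rho$ be the component of $D_0\cap\{|z|=\rho\}$ containing $i\rho$. Since $\Gamma_0$ leaves $\overline B(0,R)$, the arc $\alpha_\rho$ is a crosscut of $D_0$ with both ends on $\Gamma_0$.

\begin{lem}\label{lem:crosscut}
Assume {\rm(S)}.
\begin{itemize}
\item[(a)] The crosscut $\alpha_\rho$ separates the tip from $b$ in $D_0$. The points $iy$ with $-d<y<\rho$ lie on the side of the tip (the \emph{inside}), and those with $\rho<y\le R$ lie on the other side (the \emph{outside}).
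\item[(b)] There is an absolute constant $h_0\in(0,1)$ such that a strip map for $(D_0,\eta(t),b)$ satisfies $h_0\le v(i\rho)\le\pi-h_0$ for all $\rho>0$ with $2d\le\rho\le R/2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The arc $\alpha_\rho$ and the piece of $\Gamma_0$ between its ends form a Jordan curve $J\subset D\cap\{\Im z\le\rho\}$. The point $iR$ is exterior to $J$. The segment from $iR$ to the tip crosses $J$ exactly once, at $i\rho$. Hence the component of $D_0\setminus\alpha_\rho$ adjacent to the tip is interior to $J$. As $D$ is simply connected, this component has compact closure in $D$, so it is not adjacent to $b$.

(b) Start a Brownian motion at $i\rho$. With probability bounded below by an absolute constant, it stays in $\{\rho/2<|z|<2\rho\}$ until its continuous argument reaches $-\pi$, and its argument does not reach $\pi$ before then. On this event it hits $\Gamma_0$, which crosses the lower half of the annulus. Between its last visit to $\ell$ and this hit, it stays in the component of $D_0\setminus\ell$ to the right of $\ell$. That component is adjacent to only one of the two sides of $\Gamma_0$, so this side has harmonic measure bounded below. The mirror argument applies to the other side. The strip map sends the two sides of $\Gamma_0$ into the two different sides of the strip.
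\end{proof}

\section{The curve near an extreme point}\label{sec:extreme}

In this section $\eta$ is an $\SLE_\kappa$ in an arbitrary $(D,a,b)$. Given a point $p$, a unit vector $n$ and a set $A$, define
\[
\phi_A(\rho):=\inf\Big\{\arcsin\frac{|\langle z-p,n\rangle|}{\rho}\;:\;z\in A,\ |z-p|=\rho\Big\},\qquad \inf\emptyset:=\frac\pi2.
\]
This is the smallest angle that $A$ makes, at distance $\rho$ from $p$, with the line through $p$ orthogonal to $n$. The pair $(p,n)$ will be clear from the context.

\subsection{The curve is rarely close to a support line}

\begin{lem}\label{lem:hit}
There is a non-increasing function $\varepsilon(\Lambda)$, tending to zero as $\Lambda\to\infty$, with the following property. Assume {\rm(S)} with $d>0$ and $2d<\Lambda d\le R/2$. Then an $\SLE_\kappa$ in $(D_0,\eta(t),b)$ reaches $\alpha_{\Lambda d}$ before $\{\Im z>0\}$ with probability at most $\varepsilon(\Lambda)$.
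\end{lem}

\begin{proof}
By Lemma~\ref{lem:crosscut}(a), the images of $\alpha_{2d}$ and $\alpha_{\Lambda d}$ under a strip map join the two sides of the strip. Their extremal distance is at least $(2\pi)^{-1}\log(\Lambda/2)$. Put $u_1=\sup_{\alpha_{2d}}u$ and $u_2=\inf_{\alpha_{\Lambda d}}u$. The Ahlfors distortion theorem~\cite[Ch.~4]{Ahlfors} shows that $u_2-u_1\to\infty$ as $\Lambda\to\infty$, uniformly in the configuration.

By Lemma~\ref{lem:crosscut}(b), the image of the segment $[2id,i\Lambda d]$ runs from $\{u\le u_1\}$ to $\{u\ge u_2\}$ within $\{h_0\le v\le\pi-h_0\}$. By Lemma~\ref{lem:strip}(b) and translation invariance, the following has probability tending to one: before reaching $\{u=u_2\}$, the curve $\zeta$ traces an arc in $\{u_1<u<u_2\}$ joining $\{v<h_0\}$ to $\{v>\pi-h_0\}$. Such an arc meets the image of the segment.
\end{proof}

Given a contact pair $(p,n)$ of $\eta$ and an angle $\theta_0$, call an integer $j\ge1$ \emph{flat} if $\phi_\eta(\rho)<\theta_0$ for some $\rho\in[2^{-j},2^{-j+1}]$.

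\begin{prop}\label{prop:flat}
For every $\lambda\in(0,1)$ there is $\theta_0=\theta_0(\lambda)\in(0,1/100)$ such that the following holds a.s.\ on the event that $\eta$ is bounded. For every $R>0$ and all large $N$, each contact pair $(p,n)$ with $\overline B(p,R)\subset D$ has at most $\lambda N$ flat integers $j\le N$.
\end{prop}

\begin{proof}
It suffices to fix $R$ and $R'$ and work on the event $\{\eta\subset B(0,R')\}$. There is a deterministic family of $O(8^N)$ pairs $(x,m)$, with $|m|=1$ and $\overline B(x,R/2)\subset D$, such that for large $N$ each contact pair in the statement is approximated by a member satisfying
\[
|x-p|\le\theta_02^{-N},\qquad |m-n|\le\theta_02^{-N},\qquad \eta\subset H:=\{z:\langle z-x,m\rangle<0\}.
\]
Indeed, take $x$ near $p+\theta_02^{-N-1}n$ and $m$ near $n$, from nets whose mesh is a small multiple of $2^{-N}$. The multiple depends only on $\theta_0$ and $R'$.

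Fix a member of the family and choose coordinates in which $x=0$ and $m=i$. If $j\le N$ is flat for a contact pair approximated by $(x,m)$, then $\eta$ meets the union of two rectangles
\[
W_j:=\{2^{-j-1}\le|\Re z|\le2^{-j+2},\ -8\theta_02^{-j}\le\Im z\le0\}.
\]
Choose $j_0$ with $2^{-j_0+5}\le R$. We claim that, for any finite set $\mathcal J$ of integers $j\ge j_0$ at mutual distance at least $5$,
\begin{equation}\label{eq:trials}
\PP\big(\eta\subset H,\ \eta\cap W_j\ne\emptyset\text{ for all }j\in\mathcal J\big)\le\varepsilon_0^{|\mathcal J|},\qquad\varepsilon_0:=\varepsilon\big(1/(32\theta_0)\big).
\end{equation}

Let $\sigma_j$ be the hitting time of $W_j$ and put $x_j=\Re\eta(\sigma_j)$. If $\eta(0,\sigma_j]\subset H$, then (S) holds with $x_j$ as origin, with radius $2^{-j}$ in place of $R$, and with $0<d\le8\theta_02^{-j}$. Let the $j$th \emph{trial} run from $\sigma_j$ until $\eta$ hits the crosscut $\alpha_{\rho_j}$ centred at $x_j$, where $\rho_j=2^{-j-2}$. By Lemma~\ref{lem:hit}, the conditional probability that $\eta$ stays in $H$ during this trial is at most $\varepsilon_0$.

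Suppose that $j'\in\mathcal J$ and that $W_{j'}$ is unvisited at time $\sigma_j$. Each rectangle of $W_{j'}$ is disjoint from $\overline B(x_j,\rho_j)$. It can be joined to $x_j+2i\rho_j$ through the upper half of $B(0,R/2)$ without meeting that disc. By Lemma~\ref{lem:crosscut}(a), it lies outside $\alpha_{\rho_j}$, so it is not visited during the $j$th trial. The trials therefore occupy disjoint time intervals, and the strong Markov property gives~\eqref{eq:trials}.

If there are more than $\lambda N$ flat integers $j\le N$, they contain such a set $\mathcal J$ with $|\mathcal J|\ge(\lambda N-j_0)/5$. A union bound over $(x,m)$ and $\mathcal J$ shows that the conclusion fails for $N$ with probability $O(8^N2^N\varepsilon_0^{(\lambda N-j_0)/5})$. Choose $\theta_0$ so that $\varepsilon_0^{\lambda/5}<1/32$, and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Resampling an arc near the highest point}
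Assume (S) with $d=0$, so that $\eta(t)=0$, and measure angles with respect to $(p,n)=(0,i)$. Let $4r<R$. Let $\sigma$ be the first time after $t$ at which $\eta$ hits $\alpha_r$, and let $\tau$ be the last time at which it hits $\alpha_{4r}$. By Lemma~\ref{lem:crosscut}(a), $t<\sigma<\tau<\infty$. Put
\begin{equation}\label{eq:Gamma}
\Gamma=\eta(0,\sigma]\cup\eta[\tau,\infty),\qquad D'=D\setminus\Gamma,\qquad a'=\eta(\sigma),\qquad b'=\eta(\tau).
\end{equation}
Given $\theta_0$, call $\Gamma$ \emph{admissible} if three conditions hold: $\Gamma\setminus\{0\}\subset\{\Im z<0\}$; $\phi_\Gamma\ge\theta_0$ on $[r,4r]$; and $a'$, $b'$ lie on the same side of $\ell$. No assumption is made on the shape of $\Gamma$ near $a'$ and $b'$.

\begin{lem}\label{lem:one-step}
There is an absolute constant $L\ge16$, which is a power of $2$, and for each $\theta_0\in(0,1/100)$ there is $c\in(0,1/L)$, such that the following holds. Let $\theta\in(0,\theta_0)$, let $r\le c\theta^2R$, and let $\Gamma$ be admissible. With probability at least $c\theta$, an $\SLE_\kappa$ curve $\gamma$ in $(D',a',b')$ satisfies
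\begin{itemize}
\item[(i)] $\gamma\subset\{\Im z<0\}$;
\item[(ii)] $\phi_\gamma(\rho)<\theta$ for some $\rho\in(r/L,Lr)$;
\item[(iii)] $\phi_\gamma(\rho)\ge\theta_0\wedge\phi_\Gamma(\rho)$ for all $\rho\in(0,R)\setminus(r/L,Lr)$.
\end{itemize}
\end{lem}

\begin{proof}
By symmetry we may assume that $a'$ and $b'$ lie to the right of $\ell$.

\smallskip\noindent\emph{Step 1: a reference path and an obstacle.}
By Lemma~\ref{lem:crosscut}(a), $\alpha_r$ lies inside $\alpha_{4r}$ and $\alpha_{4r}$ lies outside $\alpha_r$. The arc $\eta(t,\sigma)$ lies inside $\alpha_r$, and $\eta(\tau,\infty)$ lies outside $\alpha_{4r}$. Hence $\Gamma\cap\alpha_r=\{a'\}$ and $\Gamma\cap\alpha_{4r}=\{b'\}$.

Let $\beta$ be the path that follows $\alpha_r$ from $a'$ to $re^{-i\theta_0/2}$, then runs radially to $4re^{-i\theta_0/2}$, and then follows $\alpha_{4r}$ to $b'$. By admissibility, $\beta$ is a simple path in $D'$. It is contained in $\{r\le|z|\le4r,\ -\pi<\arg z\le-\theta_0/2\}$.

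Let $\xi=(0,x_0)$, with $R<x_0\le\infty$, be the maximal interval of this form contained in $D$. It is a crosscut of $D'$. Define
\[
Y:=\xi\cup\big\{\rho e^{-i\psi}:\ \rho\in(0,R)\setminus(r/L,Lr),\ 0\le\psi<\theta_0\wedge\phi_\Gamma(\rho)\big\}.
\]
This is a connected subset of $D'$ at distance at least $r\sin(\theta_0/2)$ from $\beta$. We claim that
\begin{equation}\label{eq:suffices}
\gamma\cap Y=\emptyset\ \text{ and }\ \gamma\subset B(0,R)\quad\Longrightarrow\quad\text{(i) and (iii).}
\end{equation}
The path $\beta$ lies in the component of $D'\setminus\xi$ adjacent to $\xi$ from below. So does $\gamma$, if it avoids $\xi$. The other component contains the upper half of $B(0,R)$. By connectedness, it also contains the interval $(-R,0)$ and the reflections in the imaginary axis of the circular arcs in $Y$. This proves~\eqref{eq:suffices}.

\smallskip\noindent\emph{Step 2: the obstacle in the strip.}
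Let $\Phi=u+iv$ be a strip map for $(D',a',b')$ and put $X=\Phi(Y)$. The curve $\Phi(\beta)$ splits the strip in two. After a reflection, which preserves the law of $\zeta=\Phi(\gamma)$, we may assume that $X$ lies in the lower part.

Every path from $X$ to the upper side of the strip meets $\Phi(\beta)$. Testing with a constant metric on $B(0,5r)$ shows that the family of these paths has modulus at most $m_0:=25\pi/\sin^2(\theta_0/2)$.

The family contains the vertical segments above the points of $X$. Hence the interval $u(Y)$ has length at most $M:=\pi m_0$. We translate so that $X\subset[0,M]\times(0,\pi)$. The crosscut $\Phi(\xi)$ leaves every compact subset of the strip and lies below $\Phi(\beta)$, so $\inf_Xv=0$.

Suppose that $X$ has a point at distance $\delta<1$ from the upper side. Consider the half-circles centred at the nearest point of that side, with radii in $(\delta,1)$. They all meet $X$, because $X$ is connected and $\inf_Xv=0$. Hence $\pi^{-1}\log(1/\delta)\le m_0$. With $h:=e^{-\pi m_0}$, we have shown that
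\begin{equation}\label{eq:box}
X\subset[0,M]\times(0,\pi-h].
\end{equation}

Next, start a Brownian motion at $2r\in\xi$. With probability bounded below by an absolute constant, it stays in $\{r<|z|<4r\}$ until its continuous argument reaches $-\pi$, and its argument does not reach $\pi/2$ before then. On this event it first hits $\Gamma$ at a point with argument in $(-\pi,-\theta_0]$. Within the open annulus, $\beta$ consists only of its radial segment. The motion leaves this segment for the last time on the side opposite to $\xi$, so its image exits the strip through the upper side. Decreasing the absolute constant $h_0$ if necessary, we get $v(2r)\ge h_0$. Since $X$ is connected,
\begin{equation}\label{eq:heights}
\text{$X$ has a point at every height in $(0,h_0]$.}
\end{equation}

Finally, a Brownian motion started in $Y$ must hit $\beta$ before its image can exit through the upper side. The complement of $D'$ in the Riemann sphere is connected and contains $0$ and $\infty$. By the Beurling estimate, we can choose the absolute constant $L$ so that
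\begin{equation}\label{eq:low}
v(z)\le h_0/4\qquad\text{for all $z\in Y$ with $|z|\notin(2r/L,Lr/2)$.}
\end{equation}

\smallskip\noindent\emph{Step 3: sliding the curve.}
Let $E$ be the set of curves $\zeta$ in the strip that avoid $X$ and for which $\Phi^{-1}(\zeta)$ satisfies (ii). Suppose that $\zeta$ lies in the event $\mathcal T$ of Lemma~\ref{lem:strip}(a), and consider its translates $\zeta-s$ for $s\in[0,M+3]$.

By~\eqref{eq:box}, $\zeta-s$ avoids $\overline X$ for $s\in[0,1]$. By~\eqref{eq:heights}, it meets $X$ for some $s\in(2,M+3)$. Let $s^*\in(1,M+3)$ be the first value of $s$ for which it meets $\overline X$, and let $x^*$ be a common point. The height of $x^*$ lies in $(h_0/2,\pi-h]$. By~\eqref{eq:low}, the point $z^*=\Phi^{-1}(x^*)$ therefore belongs to the interval $[2r/L,Lr/2]\subset\xi$.

Let $s\in(s^*-c_1\theta,s^*)$, where $c_1\in(0,1)$ depends only on $h$ and $h_0$. The curve $\zeta-s$ avoids $X$ and contains the point $x^*+s^*-s$. The hyperbolic distance from this point to $x^*$ is at most $c_1\theta/\sin(h\wedge(h_0/2))$. Recall that $0\notin D'$. If $c_1$ is small enough, the Koebe estimates show that the preimage $z$ of this point satisfies $|z-z^*|\le\theta z^*/2$. Thus (ii) holds and $\zeta-s\in E$.

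By translation invariance and Fubini's theorem,
\[
(M+3)\,\PP(\zeta\in E)=\E\int_0^{M+3}\1_E(\zeta-s)\,ds\ \ge\ c_1\theta\,\PP(\mathcal T).
\]
By (T3)(b), applied with the path $\beta$, we have $\PP(\gamma\not\subset B(0,R))\le C(4r/R)^{1/2}\le2C\sqrt c\,\theta$. In view of~\eqref{eq:suffices}, the lemma follows by taking $c$ small enough.
\end{proof}

We now apply the lemma on many scales at once. Fix $\theta_0$, an angle $\theta\in(0,\theta_0)$, a unit vector $n$ and $R>0$. Fix also radii $r_1>\dots>r_m$ with $r_1\le c\theta^2R$ and $r_k/r_{k+1}\ge L^2$.

Let $\mathcal E$ be the event that $\langle\cdot,n\rangle$ attains its maximum over $\eta$ at exactly one point $p$, and that $\overline B(p,R)\subset D$. On $\mathcal E$, measure angles with respect to $(p,n)$ and define
\[
F_k:=\{\phi_\eta<\theta\text{ somewhere in }(r_k/L,Lr_k)\},\qquad G_k:=\{\phi_\eta\ge\theta_0\text{ on }[r_k,4r_k]\}.
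\]

\begin{prop}\label{prop:product}
Let $w_k:=\1_{F_k^c}(1+c\theta\1_{G_k})$. Then $\E\big[\1_{\mathcal E}\prod_{k=1}^mw_k\big]\le1$.
\end{prop}

\begin{proof}
Rotate so that $n=i$. Fix $k$ and put $\Psi=\prod_{j<k}w_j$. It suffices to show that
\begin{equation}\label{eq:exchange}
\E[\1_{\mathcal E}\Psi\1_{F_k}]\ge c\theta\,\E[\1_{\mathcal E}\Psi\1_{G_k}].
\end{equation}
Indeed, since $w_k\le\1_{F_k^c}+c\theta\1_{G_k}$, this gives $\E[\1_{\mathcal E}\Psi w_k]\le\E[\1_{\mathcal E}\Psi]$, and the proposition follows by induction.

The time of the maximum is not a stopping time, so we first split $\mathcal E$ into countably many parts. Fix an enumeration of the positive rationals. For rational $s>0$, suppose that $\Im\eta$ attains its maximum over $(0,s]$ at a unique time $t_s<s$, and that $\overline B(\eta(t_s),R)\subset D$. Then (S) holds at time $t_s$ with $\eta(t_s)$ as origin. Define $\sigma_s$, $\tau_s$ and $\Gamma_s$ as in~\eqref{eq:Gamma}, with $r=r_k$.

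Let $\mathcal A_s$ be the event that these objects are defined and that $s$ is the first rational, in the enumeration, lying in $(t_s,\sigma_s)$. Set $\sigma_s=s$ when it is otherwise undefined. Then $\sigma_s\vee s$ is a stopping time, and $\mathcal A_s$ is determined by the curve up to this time. Hence (T1) applies on $\mathcal A_s$. The event $\mathcal E$ is the disjoint union of the events
\[
\mathcal E_s:=\mathcal A_s\cap\{\Im\eta<\Im\eta(t_s)\text{ on }(t_s,\infty)\}.
\]

Let $\mathcal A_s'\subset\mathcal A_s$ be the event that $\Gamma_s$ is admissible. On $\mathcal E_s$, the curve does not cross $\ell$ after time $t_s$. Therefore $\mathcal E_s\cap G_k\subset\mathcal A'_s$.

Let $\Psi_s$ be the value of $\Psi$ computed from $\phi_{\Gamma_s}$ instead of $\phi_\eta$, with $p=\eta(t_s)$. For $j\ne k$, the factor $w_j$ is a non-decreasing function of the restriction of $\theta_0\wedge\phi_\eta$ to $(0,R)\setminus(r_k/L,Lr_k)$. Since $\phi_\eta\le\phi_{\Gamma_s}$, we have $\Psi\le\Psi_s$ on $\mathcal E_s$.

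Now suppose that $\mathcal A'_s$ occurs and that $\eta(\sigma_s,\tau_s)$ satisfies (i)--(iii) of Lemma~\ref{lem:one-step}. Then $\mathcal E_s$ occurs by (i), $F_k$ occurs by (ii), and $\Psi=\Psi_s$ by (iii). Conditioning on $\Gamma_s$ gives
\[
\E[\1_{\mathcal E_s}\Psi\1_{F_k}]\ \ge\ c\theta\,\E[\1_{\mathcal A'_s}\Psi_s]\ \ge\ c\theta\,\E[\1_{\mathcal E_s}\Psi\1_{G_k}].
\]
Summing over $s$ proves~\eqref{eq:exchange}.
\end{proof}

\section{Smoothness and extreme points of the hull -- proofs}\label{sec:proofs}

We will repeatedly use the following consequence of the definition of regularity.
\begin{itemize}
\item[(H)] Let $A'\subset A$, and suppose that all contact points of $A$ in a neighbourhood of $q$ belong to $A'$. If $A'$ is regular at $q$, then so is $A$.
\end{itemize}
Indeed, the contact pairs of $A$ near $q$ are then contact pairs of $A'$.

\subsection{Simple curves -- proofs}

\begin{prop}\label{prop:whole}
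Let $\eta$ be an $\SLE_\kappa$ in $(D,a,b)$, with $\kappa\le4$. Almost surely on the event that $\eta$ is bounded, the trace $\eta$ is regular at every point of $D$.
\end{prop}

\begin{proof}
Let $\K$ be the closed convex hull of $\eta$. By Proposition~\ref{prop:flat}, $\eta$ is not contained in a line, so $\K$ has non-empty interior. It suffices to fix $R>0$ and prove the statements in (R1) and (R2) for the set $\mathcal C$ of contact points $p$ with $\overline B(p,2R)\subset D$.

\smallskip\noindent\emph{Property {\rm(R1)}.}
Write $L^2=2^\nu$. Take $\theta_0=\theta_0(\lambda)$ from Proposition~\ref{prop:flat} with $\lambda=1/(4\nu)$, and then take $c$ from Lemma~\ref{lem:one-step}. For large $N$, put $\theta_N=12\log N/(cN)$.

The boundary of a convex set contains at most countably many maximal segments. By Fubini's theorem, Lebesgue-almost every unit vector is a.s.\ not the outer normal of a segment in $\partial\K$. Among these vectors, choose a deterministic set $\mathcal N_N$ of at most $N$ elements that meets every arc of length $\theta_N$ of the unit circle.

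For each $n\in\mathcal N_N$, apply Proposition~\ref{prop:product} with $\theta=\theta_N$ and the radii $r_k=2^{-\nu(N+k)}$, $1\le k\le N$. The condition $r_1\le c\theta_N^2R$ holds for large $N$, and we obtain
\[
\PP\big(\mathcal E,\ \text{no $F_k$ occurs, at least $N/2$ of the $G_k$ occur}\big)\le(1+c\theta_N)^{-N/2}\le N^{-3}.
\]
These bounds are summable over $n\in\mathcal N_N$ and $N$.

If $G_k$ fails, then $\nu(N+k)$ or $\nu(N+k)-1$ is flat. By Proposition~\ref{prop:flat}, for large $N$ at most $\lambda\cdot2\nu N=N/2$ of the $G_k$ fail. The Borel--Cantelli lemma now gives the following, a.s.\ for all large $N$. For each $n\in\mathcal N_N$ such that $\mathcal E$ occurs, there is a point $z\in\eta$ with
\begin{equation}\label{eq:far-point}
|z-p|\ge2^{-2\nu N}/L\qquad\text{and}\qquad|\langle z-p,n\rangle|<|z-p|\sin\theta_N.
\end{equation}

Suppose that $(p',n')$ and $(p'',n'')$ are contact pairs with $p',p''\in\mathcal C$ and $|p'-p''|\le2^{-3\nu N}$, and that the angle between $n'$ and $n''$ exceeds $10\theta_N$. By Lemma~\ref{lem:convex}(a), the points $p'$ and $p''$ lie on an arc of $\partial\K$ of length at most $\epsilon:=C_\K2^{-3\nu N}$. The normals along this arc include some $n\in\mathcal N_N$ together with both vectors $n_\pm=ne^{\pm2i\theta_N}$.

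The unique point $p\in\K$ with normal $n$ lies on the arc, so $\overline B(p,R)\subset D$ for large $N$. It is an extreme point of $\K$ lying in $D$, and hence belongs to $\eta$. Thus $\mathcal E$ occurs for $n$.

Since $n_\pm$ are normals at points within distance $\epsilon$ of $p$, we have $\langle z-p,n_\pm\rangle\le\epsilon$ for all $z\in\eta$. For the point $z$ in~\eqref{eq:far-point}, however, one of these two inner products is at least $|z-p|\sin\theta_N$. This exceeds $\epsilon$ for large $N$, a contradiction.

Hence $|n'-n''|\le10\theta_N$ whenever $|p'-p''|\le2^{-3\nu N}$ and $N$ is large. This is (R1), with a constant depending only on $\nu$ and $c$.

\smallskip\noindent\emph{Property {\rm(R2)}.}
Now let $\lambda\in(0,1)$ be arbitrary. For contact pairs $(p,n)$ and $(p',n')$ we have $\langle p'-p,n\rangle\le0\le\langle p'-p,n'\rangle$. Therefore
\[
|\langle p'-p,n\rangle|\le|n-n'|\,|p'-p|.
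\]
By (R1), there is a random $j_1$ with the following property. If $p,p'\in\mathcal C$ and $|p-p'|\in[2^{-j},2^{-j+1})$ with $j\ge j_1$, then $j$ is flat for $(p,n)$ and the angle $\theta_0(\lambda)$.

By Proposition~\ref{prop:flat} and Lemma~\ref{lem:cover}, for large $N$ the set $\mathcal C$ can be covered by $C_0^{\lambda N+O(1)}$ sets of diameter at most $2^{-N+2}$. Its upper Minkowski dimension is thus at most $\lambda\log_2C_0$. Let $\lambda\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take a rational $s'>0$ and a disc $B$ with rational centre and radius such that $\overline B\subset D$. On the event $\{\eta(s')\in B\}$, let $\tau$ be the last time at which $\eta$ is in $\overline B$. By (T1), the bounded arc $\eta(s',\tau)$ is conditionally an SLE in a slit domain. By Proposition~\ref{prop:whole}, it is regular at each of its points. Almost surely, this holds for all choices of $s'$ and $B$.

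Let $0<s<u<t$. The curve $\eta$ is simple and leaves every compact subset of $D$ at both ends. We can therefore choose $B\ni\eta(u)$ and $s'$ so that $\eta(s')\in B$ and $s<s'<u<\tau<t$. The sets $\eta[s,t]$ and $\eta(s',\tau)$ agree near $\eta(u)$, and (H) completes the proof.
\end{proof}

\subsection{All values of $\kappa$ -- proofs}\label{subsec:final}
From now on $\kappa>0$ is arbitrary and $\eta$ is an $\SLE_\kappa$ in $\HH$. Let $g_t:H_t\to\HH$ be the Loewner maps and $W$ the driving function. The map $f_t=g_t^{-1}(\cdot+W_t)$ extends continuously to $\overline\HH$, with $f_t(0)=\eta(t)$.

\begin{lem}\label{lem:tip}
For each $t>0$, the point $\eta(t)$ is a.s.\ in the interior of $\K_t$. In particular, a.s.\ every $\K_t$ with $t>0$ has non-empty interior.
\end{lem}

\begin{proof}
By the Koebe distortion theorem, there are small disjoint open discs $B_0,\dots,B_3$ near $i$ with the following property. For every conformal map $f$ on $\HH$ and all $z_j\in B_j$, the point $f(z_0)$ is interior to the triangle with vertices $f(z_1)$, $f(z_2)$, $f(z_3)$. By (T2), with positive probability $\eta$ visits $B_1$, $B_2$, $B_3$ and then spends a positive amount of time in $B_0$.

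Let $Z=\{s>0:\eta(s)\in\partial\K_s\}$, and write $|\cdot|$ for Lebesgue measure. Scaling and the Markov property give a constant $c'>0$ such that
\[
\E\big[\,|[s,s+\delta]\setminus Z|\ \big|\ \eta[0,s]\,\big]\ge c'\delta\qquad\text{for all }s,\delta>0.
\]
It follows that
\[
c'\,\E|Z\cap[0,1]|\le\E\int_0^1\1_Z(s)\,\frac{|[s,s+\delta]\setminus Z|}{\delta}\,ds.
\]
The right-hand side tends to zero as $\delta\to0$, by the Lebesgue density theorem and dominated convergence. By scaling, $\PP(t\in Z)$ does not depend on $t$. Hence it equals zero.
\end{proof}

\begin{prop}\label{prop:all}
Let $\kappa>0$. Almost surely, for all $t>0$, the set $\eta[0,t]$ is regular at every point of $\HH\setminus\{\eta(t)\}$.
\end{prop}

\begin{proof}
The contact points form a closed set, so only regularity at contact points needs proof. For $\kappa\le4$ it follows from Theorem~\ref{thm:local} and (H). Assume that $\kappa>4$.

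\smallskip\noindent\emph{Step 1: swallowing times.}
We claim that the crosscut in (T4) has the property stated in Theorem~\ref{thm:local}. By (H), it is enough to check this property for arbitrarily short sub-arcs. Run the $\SLE_{16/\kappa}(\underline\rho)$ from a positive rational time until time $m$, or until its driving function comes within $1/m$ of a force point, whichever is earlier. By Girsanov's theorem, the conditional law of this piece is absolutely continuous with respect to that of a stopped $\SLE_{16/\kappa}$ in the slit domain. The interiors of countably many such pieces cover the crosscut, which proves the claim.

\smallskip\noindent\emph{Step 2: boundary arcs at a fixed time.}
Fix $t>0$ and a compact interval $I\subset\R\setminus\{0\}$. We claim that, a.s.\ on the event $\{f_t(I)\subset\HH\}$, the set $f_t(I)$ is regular at $f_t(x)$ for every interior point $x$ of $I$. By symmetry we may assume that $I\subset(-\infty,0)$.

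Suppose that the claim fails on an event $E$ of positive probability. This event is determined by $\eta[0,t]$. Choose $y>0$ with $\PP(E,\,T_y>t)>0$. For $\kappa>4$, any given positive point is swallowed before any given negative point with positive probability~\cite[Prop.~6.33]{Lawler}. By the Markov property, the following therefore has positive probability: $E$ occurs, $T_y>t$, and the centred Loewner flow started at time $t$ swallows no point of $I$ by time $T_y$.

On this event $f_t=f_{T_y}\circ g$ on $I$, where $g$ is a strictly increasing continuous real function. By (T4), $H_{T_y}$ is a Jordan domain, so $f_{T_y}$ is injective on $\R$. Thus $f_t$ maps $I$ homeomorphically onto a sub-arc of the crosscut $\partial H_{T_y}\cap\HH$. This contradicts Step~1.

\smallskip\noindent\emph{Step 3: rational times.}
Almost surely, Step~2 applies to all rational $t$ and all intervals $I$ with rational endpoints. Let $t$ be rational and let $q\in\HH\setminus\{\eta(t)\}$ be a contact point of $\eta[0,t]$.

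We have $\HH\setminus\K_t\subset H_t$, since each point of $\HH\setminus\K_t$ lies in an unbounded convex subset of $\HH\setminus\K_t$. By Lemma~\ref{lem:tip}, $\K_t$ has non-empty interior, so $\partial\K_t$ is a Lipschitz graph near $q$. Hence two nearby points of $\HH\setminus\K_t$ close to $q$ can be joined in $\HH\setminus\K_t$ by a path of small diameter. By the Beurling estimate, $g_t$ maps such paths to sets of uniformly small diameter. It follows that $g_t-W_t$ extends continuously from $\HH\setminus\K_t$ to $\partial\K_t$ near $q$. The extension $\psi$ satisfies $f_t(\psi(z))=z$.

Contact points do not belong to $H_t$, so $\psi$ is real at contact points. Moreover, $\psi(q)\ne0$ because $q\ne\eta(t)$. Choose an interval $I\not\ni0$ with rational endpoints such that $\psi(q)$ is interior to $I$ and $f_t(I)\subset\HH$. Then $f_t(I)\subset\eta[0,t]$, and by continuity of $\psi$ it contains all contact points near $q$. Step~2 and (H) show that $\eta[0,t]$ is regular at $q$.

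\smallskip\noindent\emph{Step 4: all times.}
Given any $t>0$ and $q\in\HH\setminus\{\eta(t)\}$, choose a rational $t'\in(0,t)$ with $q\notin\eta[t',t]$. The sets $\eta[0,t]$ and $\eta[0,t']$ agree near $q$, so (H) applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:smooth} and~\ref{thm:dimension}]
Proposition~\ref{prop:all}, Lemma~\ref{lem:tip}, Lemma~\ref{lem:convex}(b) and compactness give Theorem~\ref{thm:smooth}(a) and the first assertion of Theorem~\ref{thm:dimension}.

Lemma~\ref{lem:tip} then gives the first two assertions of Theorem~\ref{thm:smooth}(b). If $\kappa\le4$, then $\K_t\cap\R=\{0\}$. By Lemma~\ref{lem:strip}(b), $\eta[0,t]$ contains points with argument arbitrarily close to $0$ and to $\pi$. Hence $\R$ is the only support line at the origin. A planar convex body with a unique support line at each boundary point has a $C^1$ boundary, which completes the proof of Theorem~\ref{thm:smooth}.

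Every extreme point of $\K_t$ is a contact point, and at most three of them lie outside $\HH\setminus\{\eta(t)\}$. The extreme points therefore have Hausdorff dimension zero. Finally, take a compact boundary arc in $\HH\setminus\{\eta(t)\}$ that is not a segment. The normal is continuous on this arc and locally constant away from the contact points. It therefore maps the contact points on the arc onto a non-degenerate arc of the unit circle. A H\"older continuous map sends a set of dimension zero to a set of dimension zero, so the normal is not H\"older continuous.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The two logarithms in $\omega$ have different sources. Between distances $r$ and $1$ there are about $N=\log(1/r)$ scales, and on most of them the curve has a chance of at least $c\theta$ to come within angle $\theta$ of the support line. In one fixed direction, this limits the turning of the hull to order $1/N$. The additional factor $\log N$ is the cost of treating all directions at once.

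We have not shown that $\omega$ is optimal. The Brownian results in~\cite{BSM,CHM} suggest that the power of $\log(1/r)$ cannot be improved, but Theorem~\ref{thm:dimension} excludes only H\"older moduli. A sharper lower bound would seem to need an upper bound of order $\theta$ to match Lemma~\ref{lem:one-step}. Sliding does not give one directly, because the boundary of the obstacle may be nearly horizontal in the strip.

For $\kappa>4$, the hull $\K_t$ meets the real line in an interval. Our argument needs a disc around the extreme point that is contained in the domain, so it says nothing about the two endpoints of this interval. They are the only points of $\partial\K_t$ at which Theorem~\ref{thm:smooth}(b) leaves differentiability undecided.

\appendix
\section{Normals of convex bodies and a covering lemma}\label{sec:convex}

\begin{lem}\label{lem:convex}
Let $\K\subset\C$ be a compact convex set with non-empty interior.
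\begin{itemize}
\item[(a)] There is $C_\K<\infty$ such that any $x,y\in\partial\K$ are joined by a closed arc of $\partial\K$, possibly a single point, of length at most $C_\K|x-y|$. The outer unit normals at the points of such an arc form a connected subset of the unit circle.
\item[(b)] Suppose that $\K$ is the convex hull of a compact set $A$ that is regular at $q\in\partial\K$. Then $\partial\K$ is $C^1$ near $q$, and $|n(x)-n(y)|\le2C\omega(|x-y|)$ for all distinct $x,y\in\partial\K$ close enough to $q$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Radial projection from an interior point is a bi-Lipschitz map from $\partial\K$ onto a circle. The normal turns monotonically along $\partial\K$, and at a corner the outer normals fill the arc between its two one-sided limits.

(b) Extreme points of $\K$ belong to $A$. Hence $\partial\K$ is straight on each component of $\partial\K\setminus A$. Property (R1) with $p=p'$ shows that the normal is also unique at each contact point near $q$, so $\partial\K$ is $C^1$ there.

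Join $x$ and $y$ by the arc in (a). If it contains no contact point, then $n(x)=n(y)$. Otherwise $n(x)$ and $n(y)$ are the normals at its first and last contact points. In both cases $|n(x)-n(y)|\le C\omega(C_\K|x-y|)$, which is at most $2C\omega(|x-y|)$ when $|x-y|$ is small.
\end{proof}

\begin{lem}\label{lem:cover}
There is an absolute constant $C_0$ with the following property. Let $S\subset\C$ be bounded. Suppose that for each $p\in S$ there are at most $m$ integers $j\le N$ such that some $p'\in S$ has $|p-p'|\in[2^{-j},2^{-j+1})$. Then $S$ can be covered by $C_0^m$ sets of diameter at most $2^{-N+2}$.
\end{lem}

\begin{proof}
We use induction on $m$. Let $\delta$ be the diameter of $S$. If $\delta\le2^{-N+2}$, there is nothing to prove. Otherwise each $p\in S$ is at distance at least $\delta/4$ from some point of $S$. This accounts for an integer $j\le N$ with $2^{-j}>\delta/8$, and in particular $m\ge1$. Split $S$ into $C_0$ parts of diameter less than $\delta/8$. Within its own part, each point has lost that integer, so each part satisfies the hypothesis with $m-1$ in place of $m$.
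\end{proof}

\end{document}
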